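\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{propo}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\RN}{\mathbb R^N}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bu}{\mathbf u}
\newcommand{\bN}{\mathbf N}
\newcommand{\F}{\mathcal F}

\begin{document}

\title[Kernel bounds for even powers of Dunkl operators]
{A short proof of the kernel bounds for semigroups generated by sums of
even powers of Dunkl operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T_\zeta$ be the Dunkl operators on $\RN$ for a root system $R$ and a
multiplicity function $k\geq 0$, and let $\zeta_1,\dots,\zeta_m$ span $\RN$.
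Dziuba\'nski and Hejna proved that the time-one kernel of the semigroup
generated by $(-1)^{\ell+1}\sum_j T_{\zeta_j}^{2\ell}$ satisfies
$$|q(\bx,\by)|\lesssim w(B(\bx,1))^{-1}
\exp\big(-c\,d(\bx,\by)^{2\ell/(2\ell-1)}\big),$$
where $w$ is the Dunkl measure and $d$ is the distance between orbits of the
reflection group. We give a short proof. Classical Fourier inversion reduces
the bound to an estimate for the unitary groups generated by single Dunkl
operators, and that estimate takes one integration by parts.
\end{abstract}

\maketitle

\section{Introduction}

Fix $\ell\in\mathbb N$ and nonzero vectors $\zeta_1,\dots,\zeta_m$ spanning
$\RN$. Put
$$L=(-1)^{\ell+1}\sum_{j=1}^m T_{\zeta_j}^{2\ell},\qquad
P(\xi)=\sum_{j=1}^m\langle\zeta_j,\xi\rangle^{2\ell},$$
where the Dunkl operators $T_\zeta$ correspond to a normalized root system $R$
and a multiplicity function $k\geq0$ (the notation is collected in
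Section~\ref{sec:prelim}). The Dunkl transform $\F$ turns $L$ into
multiplication by $-P$, so the associated semigroup on $L^2(dw)$ is
$S_t=\F^{-1}e^{-tP}\F$. Let $q_t=\F^{-1}(e^{-tP})$. The Dunkl translates of
$q_t$ are
\begin{equation}\label{eq:q}
q_t(\bx,\by)=\tau_{\bx}q_t(-\by)
=c_k^{-1}\int_{\RN}e^{-tP(\xi)}E(i\xi,\bx)E(-i\xi,\by)\,dw(\xi),
\end{equation}
and $c_k^{-1}q_t(\bx,\by)$ is the integral kernel of $S_t$. We abbreviate
$q=q_1$. With $G$ the reflection group of $R$ and $B(\bx,r)$ the closed
Euclidean ball, set
$$d(\bx,\by)=\min_{\sigma\in G}\|\sigma(\bx)-\by\|,\qquad
V(\bx,\by,r)=\max\{w(B(\bx,r)),w(B(\by,r))\}.$$
The purpose of this note is to reprove the two main results of Dziuba\'nski
and Hejna \cite[Theorems 1.1 and 1.2]{DH}.

\begin{teo}\label{teo:1}
For some $C,c>0$ and every $\bx\in\RN$,
$$|q(\bx)|\leq C\exp\big(-c\|\bx\|^{2\ell/(2\ell-1)}\big).$$
\end{teo}

\begin{teo}\label{teo:2}
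For some $C,c>0$ and every $\bx,\by\in\RN$,
\begin{equation}\label{eq:main}
|q(\bx,\by)|\leq C\,V(\bx,\by,1)^{-1}
\exp\big(-c\,d(\bx,\by)^{2\ell/(2\ell-1)}\big).
\end{equation}
\end{teo}

\begin{remark}
The proof gives a constant $c$ which depends on $\ell$ and
$\zeta_1,\dots,\zeta_m$, but not on $R$ or $k$. Since $P$ and $dw$ are
homogeneous, \eqref{eq:main} rescales to
$$|q_t(\bx,\by)|\leq C\,V(\bx,\by,t^{1/(2\ell)})^{-1}
\exp\Big(-c\,\frac{d(\bx,\by)^{2\ell/(2\ell-1)}}{t^{1/(2\ell-1)}}\Big),
\qquad t>0.$$
\end{remark}

In \cite{DH}, Theorem~\ref{teo:1} is obtained from G{\aa}rding inequalities
on weighted Sobolev spaces, a theorem of Lions, and a study of the domains
and cores of the resulting generators. Theorem~\ref{teo:2} is then derived
from a perturbed version of Theorem~\ref{teo:1}, by a double dyadic
decomposition, the results of \cite{DH-mult} on translations of compactly
supported functions, and the Gaussian heat kernel bound of \cite{ADH}. We know
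of no other proof of Theorem~\ref{teo:2}. The later estimates for non-radial
kernels in \cite{DH-transl} and \cite{CLWW} apply to more general symbols and
give polynomial decay in $d(\bx,\by)$.

None of these tools is needed below. We expand the symbol in the
\emph{ordinary} exponentials $e^{i\langle\bz,\xi\rangle}$, which leads to the
operators
\begin{equation}\label{eq:U}
U_{\bz}f=\F^{-1}\big(e^{i\langle\bz,\cdot\rangle}\F f\big),\qquad \bz\in\RN.
\end{equation}
Unlike the Dunkl translations, they form a unitary group. The generator of
$t\mapsto U_{t\bz}$ is the first order operator $T_{\bz}$, so a weighted
estimate for $U_{\bz}$ requires differentiating the weight only once. For a
$G$-invariant weight that one differentiation obeys the usual Leibniz rule.
This yields Theorem~\ref{teo:2} directly, and Theorem~\ref{teo:1} is its
special case $\by=0$.

The individual steps have precedents. Building functions of an operator out of
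a group with finite propagation speed is the method of Cheeger, Gromov, and
Taylor \cite{CGT}. Inserting an exponential weight and optimizing its rate is
the method of Davies \cite{Davies}. It is also used in \cite{DH}, from which we
take the idea of splitting two Gaussian factors off the symbol. Energy
estimates for first order Dunkl systems with $G$-invariant coefficients are
due to Mejjaoli \cite{Mejjaoli}, and Lemma~\ref{lem:energy} is a weighted form
of his computation. Lemma~\ref{lem:heat} is a weak version of
\cite[Theorem 4.1]{ADH}, and Lemma~\ref{lem:phi} is a classical contour shift
(cf.\ \cite{GS}). Our contribution is to combine these steps through
\eqref{eq:U}. All three lemmas are proved in full.

\section{Preliminaries and notation}\label{sec:prelim}

This section lists everything we use from Dunkl theory. The material is
standard; see \cite{Dunkl}, \cite{deJeu}, and the lecture notes \cite{R03}.

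Let $R\subset\RN$ be a root system with $\|\alpha\|^2=2$ for $\alpha\in R$.
The reflections $\sigma_\alpha(\bx)=\bx-\langle\bx,\alpha\rangle\alpha$
generate a finite group $G$, and $k:R\to[0,\infty)$ is $G$-invariant. Since $G$
is a group of isometries, $d$ is symmetric and satisfies the triangle
inequality. Put
$$dw(\bx)=\prod_{\alpha\in R}|\langle\bx,\alpha\rangle|^{k(\alpha)}d\bx,\qquad
\bN=N+\sum_{\alpha\in R}k(\alpha),\qquad
c_k=\int_{\RN}e^{-\|\bx\|^2/2}dw(\bx).$$
The measure $dw$ is $G$-invariant, and $w(B(\bx,r))$ is comparable to
$r^N\prod_{\alpha\in R}(|\langle\bx,\alpha\rangle|+r)^{k(\alpha)}$, uniformly
in $\bx$ and $r>0$. As $B(\bx,1)\subset B(\sigma(\by),1+d(\bx,\by))$ for some
$\sigma\in G$, it follows that
\begin{equation}\label{eq:volume}
w(B(\bx,1))\leq C(1+d(\bx,\by))^{\bN}\,w(B(\by,1)).
\end{equation}

The \emph{Dunkl operators}
$$T_{\bz}f(\bx)=\partial_{\bz}f(\bx)+\sum_{\alpha\in R}\frac{k(\alpha)}2
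\langle\alpha,\bz\rangle
\frac{f(\bx)-f(\sigma_\alpha(\bx))}{\langle\alpha,\bx\rangle}$$
preserve the Schwartz class $\mathcal S(\RN)$. For
$f,g,\rho\in\mathcal S(\RN)$ with $\rho$ invariant under $G$,
\begin{equation}\label{eq:parts}
\int_{\RN}(T_{\bz}f)\,g\,dw=-\int_{\RN}f\,(T_{\bz}g)\,dw,\qquad
T_{\bz}(\rho f)=\rho\,T_{\bz}f+(\partial_{\bz}\rho)f .
\end{equation}
The second identity is immediate from the definition of $T_{\bz}$.

The \emph{Dunkl kernel} $E(\cdot,\by)$ is the analytic solution of
$T_{\bz}f=\langle\bz,\by\rangle f$ ($\bz\in\RN$), $f(0)=1$. It extends to a
symmetric entire function on $\mathbb C^N\times\mathbb C^N$, and
$E(\lambda\bx,\by)=E(\bx,\lambda\by)$ for $\lambda\in\mathbb C$. By R\"osler's
theorem (\cite{R99}, see also \cite[Section 4]{R03}), for each $\bx\in\RN$
there is a probability measure $\mu_{\bx}$, carried by the convex hull of the
orbit of $\bx$, such that
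\begin{equation}\label{eq:Rosler}
E(\bx,\by)=\int e^{\langle\eta,\by\rangle}\,d\mu_{\bx}(\eta),\qquad
\by\in\mathbb C^N .
\end{equation}
In particular $|E(i\xi,\bx)|\leq1$ and $\overline{E(i\xi,\bx)}=E(-i\xi,\bx)$
for $\xi,\bx\in\RN$.

The \emph{Dunkl transform} and its inverse are
$$\F f(\xi)=c_k^{-1}\int_{\RN}E(-i\xi,\bx)f(\bx)\,dw(\bx),\qquad
\F^{-1}f(\bx)=\F f(-\bx).$$
The map $\F$ is a bijection of $\mathcal S(\RN)$, it is unitary on $L^2(dw)$,
and
\begin{equation}\label{eq:FT}
\F(T_{\bz}f)(\xi)=i\langle\bz,\xi\rangle\F f(\xi),\qquad f\in\mathcal S(\RN).
\end{equation}

Finally, the \emph{heat kernel} (see \cite[Section 4]{R98}) is the symmetric
function
\begin{equation}\label{eq:h}
h_t(\bx,\by)=c_k^{-1}(2t)^{-\bN/2}e^{-(\|\bx\|^2+\|\by\|^2)/(4t)}
E\Big(\bx,\frac{\by}{2t}\Big),\qquad t>0 .
\end{equation}
For fixed $t$ and $\bx$ we have $h_t(\bx,\cdot)\in\mathcal S(\RN)$ and
\begin{equation}\label{eq:Fh}
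\F\big(h_t(\bx,\cdot)\big)(\xi)=c_k^{-1}e^{-t\|\xi\|^2}E(-i\xi,\bx),\qquad
\int_{\RN}h_t(\bx,\by)\,dw(\by)=1 .
\end{equation}

Constants denoted by $C$ may change from line to line. They never depend on
points of $\RN$ or on the parameter $s$ introduced below.

\section{Estimates with exponential weights}

\subsection{The heat kernel}

\begin{lema}\label{lem:heat}
For all $t,s>0$ and $\bx\in\RN$,
$$\int_{\RN}h_t(\bx,\bu)^2e^{2s\,d(\bx,\bu)}\,dw(\bu)
\leq\frac{2^{\bN}e^{1/(4t)}\,e^{8ts^2}}{w(B(\bx,1))}.$$
\end{lema}

\begin{proof}
By \eqref{eq:Rosler} and \eqref{eq:h},
\begin{equation}\label{eq:hA}
h_t(\bx,\bu)=c_k^{-1}(2t)^{-\bN/2}\int e^{-A(\bu)^2/(4t)}\,d\mu_{\bx}(\eta),
\end{equation}
where $A(\bu)=A(\bx,\bu,\eta)\geq0$ is given by
$$A(\bu)^2=\|\bx\|^2+\|\bu\|^2-2\langle\bu,\eta\rangle
=(\|\bx\|^2-\|\eta\|^2)+\|\bu-\eta\|^2 .$$

The first expression for $A(\bu)^2$ is affine in $\eta$ and equals
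$\|\sigma(\bx)-\bu\|^2$ at $\eta=\sigma(\bx)$. Hence $A(\bu)\geq d(\bx,\bu)$ on
the support of $\mu_{\bx}$, and so
$2s\,d(\bx,\bu)\leq 8ts^2+A(\bu)^2/(8t)$. By \eqref{eq:hA},
\begin{equation}\label{eq:h1}
e^{2s\,d(\bx,\bu)}h_t(\bx,\bu)\leq2^{\bN/2}e^{8ts^2}h_{2t}(\bx,\bu).
\end{equation}

Since $\|\eta\|\leq\|\bx\|$, the second expression gives
$A(\bu')^2\leq2A(\bu)^2+2$ for $\bu'\in B(\bu,1)$. Thus
$h_t(\bx,\bu)\leq2^{\bN/2}e^{1/(4t)}h_{2t}(\bx,\bu')$ for such $\bu'$.
Integrating in $\bu'$ over $B(\bu,1)$ and using \eqref{eq:Fh}, we get
$w(B(\bu,1))\,h_t(\bx,\bu)\leq2^{\bN/2}e^{1/(4t)}$. By the symmetry of $h_t$,
\begin{equation}\label{eq:h2}
h_t(\bx,\bu)\leq2^{\bN/2}e^{1/(4t)}\,w(B(\bx,1))^{-1}.
\end{equation}
Now multiply \eqref{eq:h1} by \eqref{eq:h2} and integrate in $\bu$.
\end{proof}

\subsection{The group \texorpdfstring{$U_{\bz}$}{Uz}}

\begin{lema}\label{lem:energy}
Let $s>0$, and let $\rho\in\mathcal S(\RN)$ be positive and $G$-invariant, with
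$\|\nabla\rho\|\leq2s\rho$. Then for all $f\in\mathcal S(\RN)$ and
$\bz\in\RN$,
$$\int_{\RN}|U_{\bz}f|^2\rho\,dw\leq e^{2s\|\bz\|}\int_{\RN}|f|^2\rho\,dw .$$
\end{lema}

\begin{proof}
Let $f_t=U_{t\bz}f\in\mathcal S(\RN)$ and $I(t)=\int|f_t|^2\rho\,dw$. By
\eqref{eq:U}, \eqref{eq:FT}, and Plancherel's theorem, $t\mapsto f_t$ is
differentiable in $L^2(dw)$ with derivative $T_{\bz}f_t$. Therefore, by
\eqref{eq:parts},
\begin{align*}
I'(t)&=\int_{\RN}(T_{\bz}f_t)\,\rho\bar f_t\,dw
+\int_{\RN}f_t\,\rho\,T_{\bz}\bar f_t\,dw\\
&=\int_{\RN}f_t\big(\rho\,T_{\bz}\bar f_t-T_{\bz}(\rho\bar f_t)\big)\,dw
=-\int_{\RN}|f_t|^2\,\partial_{\bz}\rho\,dw\leq2s\|\bz\|\,I(t).
\end{align*}
Hence $I(1)\leq e^{2s\|\bz\|}I(0)$.
\end{proof}

For $\varepsilon>0$ and $\bx,\by,\bz\in\RN$ define
$$K^{\varepsilon}_{\bz}(\bx,\by)=\int_{\RN}e^{i\langle\bz,\xi\rangle}
e^{-2\varepsilon\|\xi\|^2}E(i\xi,\bx)E(-i\xi,\by)\,dw(\xi).$$

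\begin{propo}\label{propo:K}
For each $\varepsilon>0$ there is $C>0$ such that for all $s>0$ and
$\bx,\by,\bz\in\RN$,
$$|K^{\varepsilon}_{\bz}(\bx,\by)|\leq
C\,\frac{\exp\big(8\varepsilon s^2+s+s\|\bz\|-s\,d(\bx,\by)\big)}
{w(B(\bx,1))^{1/2}\,w(B(\by,1))^{1/2}} .$$
\end{propo}

\begin{proof}
Put $f=h_\varepsilon(\by,\cdot)$ and $g=h_\varepsilon(\bx,\cdot)$. By
\eqref{eq:Fh} and Plancherel's theorem,
$$K^{\varepsilon}_{\bz}(\bx,\by)=c_k^2\int_{\RN}(U_{\bz}f)\,g\,dw .$$
The weight
$$\rho(\bu)=\sum_{\sigma\in G}
\exp\Big(-2s\sqrt{1+\|\bu-\sigma(\bx)\|^2}\Big)$$
satisfies the assumptions of Lemma~\ref{lem:energy}, because the gradient of
each square root has norm at most $1$. From $r\leq\sqrt{1+r^2}\leq1+r$ for
$r\geq 0$ and the triangle inequality for $d$ we obtain
$$\rho(\bu)\leq|G|\,e^{-2s\,d(\bx,\bu)}
\leq|G|\,e^{-2s\,d(\bx,\by)}e^{2s\,d(\by,\bu)},\qquad
\rho(\bu)^{-1}\leq e^{2s}e^{2s\,d(\bx,\bu)} .$$
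The Cauchy--Schwarz inequality and Lemma~\ref{lem:energy} now give
\begin{align*}
\Big|\int_{\RN}(U_{\bz}f)\,g\,dw\Big|^2
&\leq e^{2s\|\bz\|}\int_{\RN}f^2\rho\,dw\int_{\RN}g^2\rho^{-1}\,dw\\
&\leq|G|\,e^{2s+2s\|\bz\|-2s\,d(\bx,\by)}
\int_{\RN}f^2e^{2s\,d(\by,\cdot)}\,dw\int_{\RN}g^2e^{2s\,d(\bx,\cdot)}\,dw .
\end{align*}
Apply Lemma~\ref{lem:heat} with $t=\varepsilon$ to the last two integrals.
\end{proof}

\section{Pointwise estimates for the kernel of \texorpdfstring{$S_t$}{St}}

\subsection{Expansion of the symbol}
The vectors $\zeta_j$ span $\RN$, so $P>0$ on the unit sphere. We fix
$\varepsilon>0$ such that $P(\xi)\geq4\varepsilon\|\xi\|^{2\ell}$ for all
$\xi\in\RN$. The next lemma is purely Euclidean.

\begin{lema}\label{lem:phi}
There are $\phi\in L^1(\RN,d\bz)$ and $C,b_1>0$, depending only on $P$ and
$\varepsilon$, such that
\begin{equation}\label{eq:expansion}
e^{-P(\xi)}=e^{-2\varepsilon\|\xi\|^2}
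\int_{\RN}\phi(\bz)e^{i\langle\bz,\xi\rangle}\,d\bz\qquad(\xi\in\RN),
\end{equation}
\begin{equation}\label{eq:moment}
\int_{\RN}|\phi(\bz)|\,e^{s\|\bz\|}\,d\bz\leq Ce^{b_1s^{2\ell}}\qquad(s\geq1).
\end{equation}
\end{lema}

\begin{proof}
Consider the polynomial $Q(\xi)=P(\xi)-2\varepsilon(\xi_1^2+\dots+\xi_N^2)$ on
$\mathbb C^N$. For real $\xi$ we have $\|\xi\|^2\leq1+\|\xi\|^{2\ell}$, so
$Q(\xi)\geq2\varepsilon\|\xi\|^{2\ell}-2\varepsilon$. The difference
$Q(\xi+i\theta)-Q(\xi)$ is a polynomial in $(\xi,\theta)$ of total degree at
most $2\ell$, and of degree at most $2\ell-1$ in $\xi$. By Young's inequality,
for $\xi,\theta\in\RN$ its modulus is at most
$$C\sum_{n=0}^{2\ell-1}\|\xi\|^n(1+\|\theta\|)^{2\ell-n}
\leq\varepsilon\|\xi\|^{2\ell}+C'(1+\|\theta\|)^{2\ell}.$$
Hence there is $b_0>0$ with
\begin{equation}\label{eq:ReQ}
\operatorname{Re}Q(\xi+i\theta)\geq
\varepsilon\|\xi\|^{2\ell}-b_0(1+\|\theta\|)^{2\ell},\qquad\xi,\theta\in\RN .
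\end{equation}
Define
$$\phi(\bz)=(2\pi)^{-N}\int_{\RN}e^{-Q(\xi)}e^{-i\langle\bz,\xi\rangle}\,d\xi .$$
By \eqref{eq:ReQ} and Cauchy's theorem, applied in one variable at a time, we
may replace $\xi$ by $\xi+i\theta$ in the integrand. Thus
$$|\phi(\bz)|\leq
C\exp\big(b_0(1+\|\theta\|)^{2\ell}+\langle\bz,\theta\rangle\big)
\qquad\text{for every }\theta\in\RN .$$
For $\bz\neq0$ and $s\geq1$ take $\theta=-2s\bz/\|\bz\|$. Then
$1+\|\theta\|\leq3s$, and with $b_1=3^{2\ell}b_0$ we get
$$|\phi(\bz)|\,e^{s\|\bz\|}\leq Ce^{b_1s^{2\ell}}e^{-s\|\bz\|}
\leq Ce^{b_1s^{2\ell}}e^{-\|\bz\|}.$$
This proves \eqref{eq:moment}, and \eqref{eq:expansion} is the classical
Fourier inversion formula for $e^{-Q}$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{teo:2}]
Substitute \eqref{eq:expansion} into \eqref{eq:q} with $t=1$. Since
$|E(i\xi,\cdot)|\leq1$, Fubini's theorem applies and gives
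$$q(\bx,\by)=c_k^{-1}\int_{\RN}\phi(\bz)\,
K^{\varepsilon}_{\bz}(\bx,\by)\,d\bz .$$
Write $d=d(\bx,\by)$ and $b=b_1+8\varepsilon+1$. By Proposition~\ref{propo:K}
and \eqref{eq:moment}, for every $s\geq1$,
$$|q(\bx,\by)|\leq
\frac{C\exp(bs^{2\ell}-sd)}{w(B(\bx,1))^{1/2}\,w(B(\by,1))^{1/2}} .$$
Using \eqref{eq:volume} and the same inequality with $\bx$ and $\by$
interchanged, we arrive at
\begin{equation}\label{eq:final}
|q(\bx,\by)|\leq C\,V(\bx,\by,1)^{-1}(1+d)^{\bN/2}\exp(bs^{2\ell}-sd),
\qquad s\geq1 .
\end{equation}
Let $c=\frac14(2b)^{-1/(2\ell-1)}$. If $d\leq2b$, then \eqref{eq:main} follows
from \eqref{eq:final} with $s=1$. If $d>2b$, take
$s=(d/(2b))^{1/(2\ell-1)}>1$. Then
$$bs^{2\ell}-sd=-\frac{sd}2=-2c\,d^{2\ell/(2\ell-1)},$$
and \eqref{eq:main} follows because
$(1+d)^{\bN/2}\leq C\exp(c\,d^{2\ell/(2\ell-1)})$. Note that $b$, and hence
$c$, was chosen in terms of $P$ alone.
\end{proof}

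\begin{proof}[Proof of Theorem~\ref{teo:1}]
Since $E(-i\xi,0)=1$, formula \eqref{eq:q} gives $q(\bx,0)=q(\bx)$. Moreover,
$d(\bx,0)=\|\bx\|$ and $V(\bx,0,1)\geq w(B(0,1))$. So the claim is
\eqref{eq:main} with $\by=0$.
\end{proof}

\end{document}
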